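\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,tikz,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\P{\mathbf {P}}
\def\E{\mathbf {E}}

\begin{document}

\title{Bold play in simultaneous bets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fokkink, Meester and Pelekis showed, for a range of $p$ and $t$, that bold play
maximizes the probability that a convex combination of iid Bernoulli($p$) random
variables reaches a threshold~$t$. We give a short self-contained proof. For
unfavorable odds, Markov's inequality and one counting argument replace
Frankl's theorem on the Erd\H{o}s matching conjecture.
\end{abstract}

\maketitle

A gambler splits a unit fortune into stakes $c_1\geq c_2\geq\cdots\geq 0$ and
puts them on independent bets. The outcomes $\beta_1,\beta_2,\ldots$ equal $1$
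with probability $p$ and $0$ with probability $q=1-p$. The stakes $\gamma=(c_i)$,
of which infinitely many may be positive, return $S_\gamma=\sum c_i\beta_i$.
If the gambler needs a return of $t$, then the best chance on offer is
\[
\pi(p,t)=\sup_\gamma\,\P(S_\gamma\geq t).
\]
Throughout, $0<p<1$ and $p\leq t\leq 1$.

Cs\'oka~\cite{C} conjectured that some finite number of equal stakes is always
optimal. The simplest candidate is \emph{bold play}, which uses
$\lfloor 1/t\rfloor$ equal stakes, so that a single success is enough.
Bold play is optimal precisely if
\begin{equation}\label{eq:bold}
\P(S_\gamma<t)\geq q^{\lfloor 1/t\rfloor}\quad\text{for all }\gamma.
\end{equation}
Fokkink, Meester and Pelekis~\cite{FMP} confirmed the conjecture in the region
of figure~\ref{fig:region}. We prove their result in the following form.

\begin{theorem}\label{thm:main}
Bold play is optimal in each of the following cases, in which $k$ is a positive
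integer:
\begin{enumerate}
\item[(a)] $p\leq\frac k{k+1}<t$;
\item[(b)] $p\leq\frac 1{2k+1}$ and $t\geq\frac 1{k+1}$;
\item[(c)] $p\leq t=\frac 13$, or $p\leq t=\frac k{k+1}$ with $k\neq 2$.
\end{enumerate}
If $p=t=\frac 23$, then three equal stakes are optimal.
\end{theorem}

This covers every pair $(p,t)$ that is settled in~\cite{FMP}, and some more of
the boundary. For instance, apart from $t=\frac 12$, case (c) is proved there
only for special values of~$p$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=4.5]
\foreach \k in {1,...,40}{
 \fill[gray!35] (0,1) rectangle ({\k/(\k+1)},{\k/(\k+1)});
 \fill[gray!35] (0,1) rectangle ({1/(2*\k+1)},{1/(\k+1)});}
\draw (0,0) rectangle (1,1);
\draw (0,0)--(1,1);
\draw[thick] (0,0.3333)--(0.3333,0.3333);
\node[below] at (0.5,0) {$p$};
\node[left] at (0,0.5) {$t$};
\node[below left] at (0,0) {$0$};
\node[below] at (1,0) {$1$};
\node[left] at (0,1) {$1$};
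\end{tikzpicture}
\caption{The rectangles of cases (a) and (b), and the segment $t=\frac 13$.}
\label{fig:region}
\end{figure}

After a review of earlier work, we show that bold play stays optimal when $p$
is lowered. This reduces (a) to the pigeonhole principle. Next comes (b), which
is where the depth of the original proof lies and where our main simplification
is made. A count of ties then gives (c). The proofs use no results from the
literature, and they apply to finite and infinite $\gamma$ alike.

\section{Related results}

The proof in~\cite{FMP} first reduces to finite $\gamma$ by the Jessen--Wintner
law of pure type. It then obtains (a) from cross-intersecting families of cyclic
intervals if $p>\frac 12$, and from the weighted Erd\H{o}s--Ko--Rado theorem of
Fishburn et al.~\cite{Fish} if $p\leq\frac 12$. For (b) it applies the following
theorem to the winning sets of each size and lets $n$ tend to infinity. The same
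deduction appears in~\cite[Corollary 3.22]{EKL}.

\begin{theorem}[Frankl, \cite{F}]\label{thm:frankl}
If $n\geq(2k+1)u-k$, then a family of $u$-subsets of an $n$-set without $k+1$
pairwise disjoint members has at most $\binom nu-\binom{n-k}u$ members.
\end{theorem}

Frankl shifts the family and splits it according to the first $k+1$ elements.
He then combines two inequalities. One is a shadow theorem, proved by shifting
and induction. The other concerns nested families and is proved by applying the
K\"onig--Hall theorem to a random matching. We owe the plan of
section~\ref{sec:unfav} to this proof, and lemmas~\ref{lem:markov}
and~\ref{lem:sort} are the counterparts of his two inequalities. Our contribution
is that for weighted sums the shadow theorem can be replaced by Markov's
inequality. Sorting then takes the place of the K\"onig--Hall theorem, and there
is no need for shifting, uniform families or a limit. The argument depends on the
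weights, so it does not reprove theorem~\ref{thm:frankl}. For large $k$, longer
arguments extend the range of that theorem, see~\cite{CLZ,CSW,FK}.

The ingredients of our proof of (a) are known. The statement also follows from
the bound of Frankl and Tokushige~\cite{FT} for multiply intersecting families.
The random partition at $p=\frac k{k+1}$ is used for such families
in~\cite[Proposition 10.5]{KL} and in~\cite{CLL,WF}. The inequality that lowers
$p$ goes back to Birnbaum, Esary and Marshall~\cite{BEM}, and we include its
standard proof, compare~\cite[Theorem 2.38]{G}. For (c) we take from~\cite{FMP}
the idea of distributing the stakes at random and holding two of them back.

The conjectures of Feige and Samuels, which~\cite{FMP} lists as related
problems, have since been proved~\cite{Fu,Ling,NW}; see~\cite{MS} for a short
account. These inequalities use only the means of the summands, which is not
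enough for (b). Indeed, take $k+1$ equal stakes and replace each $c_i\beta_i$ by a
variable with the same mean and values in $\{0,t\}$. As $t\downarrow\frac 1{k+1}$,
the probability that the sum stays below $t$ tends to $q^{k+1}$,
whereas~\eqref{eq:bold} asks for~$q^k$.

\section{Lowering the odds}

It is suggested in~\cite{FMP}, but left open, that bold play remains optimal if
$p$ decreases or $t$ increases. The half of this that concerns $p$ follows from
concavity.

\begin{proposition}\label{pro:stable}
If bold play is optimal for $(p,t)$ and $0<p'\leq p$, then it is optimal for
$(p',t)$.
\end{proposition}

\begin{proof}
Write $1-p'=q^\alpha$ with $0<\alpha\leq 1$. Fix $\gamma$, and let $F_n(x)$ and
$G_n(x)$ be the probabilities of $\sum_{i\leq n}c_i\beta_i\leq x$ for success
probabilities $p$ and $p'$, respectively. We show by induction that
$G_n\geq F_n^\alpha$, which is clear for $n=0$. Put $u=F_{n-1}(x)$ and
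$v=F_{n-1}(x-c_n)\leq u$. Then
\[
G_n(x)\geq q^\alpha u^\alpha+(1-q^\alpha)v^\alpha\geq(qu+pv)^\alpha=F_n(x)^\alpha.
\]
The second inequality holds because the concave function $z^\alpha$ increases at
least as much on $[qv,qu]$ as on its translate $[v,qu+pv]$. Let $n\to\infty$ and
then $x\uparrow t$. We get $\P_{p'}(S_\gamma<t)\geq\P_p(S_\gamma<t)^\alpha$,
so~\eqref{eq:bold} passes from $p$ to~$p'$.
\end{proof}

\section{Favorable odds and high threshold}

Drop the stakes independently and uniformly into $m$ boxes. The \emph{load} of a
box is the sum of the stakes in it. Each load is distributed as $S_\gamma$ if
$p=\frac 1m$, and as $1-S_\gamma$ if $q=\frac 1m$.

\begin{proof}[Proof of theorem~\ref{thm:main}(a)]
By proposition~\ref{pro:stable} we may take $p=\frac k{k+1}$. Use $k+1$ boxes.
Some load is at least $\frac 1{k+1}>1-t$, so the union bound gives
$(k+1)\P(1-S_\gamma>1-t)\geq 1$. Thus $\P(S_\gamma<t)\geq q$, which
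is~\eqref{eq:bold} since $t>\frac 12$.
\end{proof}

\section{Unfavorable odds}\label{sec:unfav}

We will set the $k+1$ largest stakes aside and apply two lemmas to the rest.
In both lemmas $T=\sum d_i\beta_i$, where the stakes $d_i\geq 0$ have a finite
sum~$w$.

\begin{lemma}\label{lem:markov}
If $d_i\leq t-a$ for all $i$, then
\[
qt\,\P(T\geq t)\leq p(w-a)\,\P(T\geq a).
\]
\end{lemma}

\begin{proof}
If $T\geq t$ and one success is turned into a failure, then still $T\geq a$.
Hence $q\,\P(\beta_i=1,\,T\geq t)\leq p\,\P(\beta_i=0,\,T\geq a)$.
Multiply by $d_i$ and sum over $i$ to get
\[
q\,\E\left[T\,1_{\{T\geq t\}}\right]\leq p\,\E\left[(w-T)\,1_{\{T\geq a\}}\right].
\]
Now use $T\geq t$ on the left and $T\geq a$ on the right.
\end{proof}

\begin{lemma}\label{lem:sort}
Let $p\leq\frac 1{2k+1}$ and let $a_0\geq\cdots\geq a_k$ be real numbers with
$a_0+\cdots+a_k>w$. Then
\[
\sum_{i=0}^k\P(T<a_i)\geq 1+k\,\P(T\geq a_0).
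\]
\end{lemma}

\begin{proof}
Drop the $d_i$ independently into $2k+1$ boxes, choosing each box with
probability $p$ and discarding the stake with the remaining probability.
The load of each box is distributed as $T$. Sort the loads as
$\ell_0\geq\cdots\geq\ell_{2k}$. Their sum is at most $w$, so $\ell_j<a_j$ for
some $j\leq k$. It follows that $\ell_h<a_i$ whenever $i\leq j\leq h$.
In particular, at most $j$ loads reach $a_0$. Therefore
\begin{align*}
\#\{(i,h)\colon \ell_h<a_i\}&\geq(j+1)(2k+1-j)\\
&=2k+1+(2k-j)j\\
&\geq 2k+1+k\,\#\{h\colon\ell_h\geq a_0\}.
\end{align*}
Neither count depends on the order of the boxes. Take expectations and divide by
$2k+1$.
\end{proof}

\begin{theorem}\label{thm:unfav}
Let $p\leq\frac 1{2k+1}$, and let $c_1\geq c_2\geq\cdots\geq 0$ have any sum less
than $(k+1)t$. Then $S=\sum c_i\beta_i$ satisfies $\P(S<t)\geq q^k$.
\end{theorem}

\begin{proof}
Let $T=\sum_{i>k+1}c_i\beta_i$ and $w=\sum_{i>k+1}c_i$, and put
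$a_i=t-c_{k+1-i}$ for $0\leq i\leq k$. Then $t\geq a_0\geq\cdots\geq a_k$ and
$w<a_0+\cdots+a_k\leq a_0+kt$. No stake in $T$ exceeds $c_{k+1}=t-a_0$, so the two
lemmas give
\[
q\,\P(T\geq t)\leq pk\,\P(T\geq a_0)\leq p\sum_{i=0}^k\P(T<a_i)-p.
\]
Since $p+q=1$, this says that $q\,\P(T<t)+p\sum_i\P(T<a_i)\geq 1$.
Keeping only the outcomes in which at most one of the first $k+1$ bets succeeds,
we find
\[
\P(S<t)\geq q^{k+1}\,\P(T<t)+pq^k\sum_{i=0}^k\P(T<a_i)\geq q^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}(b)]
If $t>\frac 1{k+1}$, then $\lfloor 1/t\rfloor\leq k$, and
theorem~\ref{thm:unfav} with $\lfloor 1/t\rfloor$ in place of $k$
gives~\eqref{eq:bold}. If $t=\frac 1{k+1}$, then that theorem applies to
$c_2,c_3,\ldots$, and $\P(S_\gamma<t)\geq\P(\beta_1=0)\,q^k=q^{k+1}$.
\end{proof}

\section{The diagonal}

We return to $m\geq 2$ boxes that are chosen uniformly. Call a box \emph{light},
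\emph{exact} or \emph{heavy} if its load is less than, equal to or greater than
$\frac 1m$. Let $L$ and $H$ be the numbers of light and heavy boxes. Both are at
least one, unless all boxes are exact. We call that event a \emph{tie}.

\begin{lemma}\label{lem:tie}
We have $\E[H]\geq 1-\frac 2{m^2}$. If $m\geq 4$ then $\E[H]\geq 1$, and if
$m=3$ then $\E[L]\geq\frac 89$.
\end{lemma}

\begin{proof}
Condition on the positions of $c_3,c_4,\ldots$, which leaves $m^2$ equally likely
placements of $c_1$ and $c_2$. We may assume that one of these gives a tie, for
otherwise $H,L\geq 1$. Then $c_2>0$, and before the two stakes are placed, one or
two boxes are light and the others are exact. A tie requires a stake in each
light box and none in an exact box. So one placement gives a tie if one box is
light, and at most two do if two boxes are light. This proves the first bound.

If $m\geq 4$, choose two exact boxes. The two placements with one stake in each
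of them have $H=2$, and this makes up for the ties. If $m=3$ and two placements
give a tie, then two boxes are light. Putting both stakes in the third box gives
$L=2$, which makes up for one of the ties.
\end{proof}

\begin{proof}[End of the proof of theorem~\ref{thm:main}]
By proposition~\ref{pro:stable} we may take $p=t$. If $p=t=\frac 13$, then three
boxes give $\P(S_\gamma<t)=\frac 13\E[L]\geq\frac 8{27}=q^3$.
If $p=t=\frac k{k+1}$, then $k+1$ boxes give
\[
\P(S_\gamma<t)=\frac{\E[H]}{k+1}\geq
\begin{cases}
1/4=q^2&\text{if }k=1,\\
7/27&\text{if }k=2,\\
1/(k+1)=q&\text{if }k\geq 3.
\end{cases}
\]
This proves~\eqref{eq:bold} in case (c). For $k=2$ the bound is attained by three
equal stakes, which fail with probability $q^3+3pq^2=\frac 7{27}$.
\end{proof}

The exception at $k=2$ is part of a triangle found in~\cite{FMP}. If
$\frac 12<p\leq t\leq\frac 23$, then three equal stakes succeed with probability
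$3p^2-2p^3>p$, and so they beat bold play.

\section{Conclusion}

All cases of Cs\'oka's conjecture in~\cite{FMP} follow from counting loads in
boxes, together with Markov's inequality and the concavity of $z^\alpha$.
We have not settled the remaining cases. In particular, one expects
theorem~\ref{thm:unfav} to hold for all $p\leq\frac 1{k+1}$. By the proof of
proposition~\ref{pro:stable}, it would be enough to establish this at
$p=\frac 1{k+1}$.

\begin{thebibliography}{99}

\bibitem{BEM}
Z.W. Birnbaum, J.D. Esary, A.W. Marshall,
\newblock A stochastic characterization of wear-out for components and systems.
\newblock Ann. Math. Statist. 37 (1966), 816--825.

\bibitem{CLZ}
M. Cao, H. Liu, H. Zhang,
\newblock A near-optimal linear range for the Erd\H{o}s matching conjecture.
\newblock arXiv:2608.19118.

\bibitem{CLL}
F. Chang, H. Liu, M. Liu,
\newblock A sharp $p$-biased product bound for $r$-cross-intersecting families.
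\newblock arXiv:2606.15618.

\bibitem{CSW}
C. Chi, S. Sun, Y. Wang,
\newblock A proof of the Erd\H{o}s matching conjecture for large matchings via
sharp tail probability for sums of i.i.d.\ nonnegative random variables.
\newblock arXiv:2610.16203.

\bibitem{C}
E. Cs\'oka,
\newblock Limit theory of discrete mathematics problems.
\newblock arXiv:1505.06984.

\bibitem{EKL}
D. Ellis, N. Keller, N. Lifshitz,
\newblock Stability versions of Erd\H{o}s--Ko--Rado type theorems, via isoperimetry.
\newblock arXiv:1604.02160.

\bibitem{Fish}
P.C. Fishburn, P. Frankl, D. Freed, J. Lagarias, A.M. Odlyzko,
\newblock Probabilities for intersecting systems and random subsets of finite sets.
\newblock SIAM J. Algebraic Discrete Methods 7 (1986), 73--79.

\bibitem{FMP}
R. Fokkink, L. Meester, C. Pelekis,
\newblock Optimizing stakes in simultaneous bets.
\newblock arXiv:2002.06804.

\bibitem{F}
P. Frankl,
\newblock Improved bounds for Erd\H{o}s' matching conjecture.
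\newblock J. Combin. Theory Ser. A 120 (2013), 1068--1072.

\bibitem{FK}
P. Frankl, A. Kupavskii,
\newblock The Erd\H{o}s matching conjecture and concentration inequalities.
\newblock arXiv:1806.08855.

\bibitem{FT}
P. Frankl, N. Tokushige,
\newblock Weighted multiply intersecting families.
\newblock Studia Sci. Math. Hungar. 40 (2003), 287--291.

\bibitem{Fu}
W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang, Z. Zhou,
\newblock Sharp small-deviation inequalities for sums of independent nonnegative
random variables.
\newblock arXiv:2607.23980.

\bibitem{G}
G. Grimmett,
\newblock Percolation, second edition.
\newblock Springer, 1999.

\bibitem{KL}
N. Keller, N. Lifshitz,
\newblock The junta method for hypergraphs and the Erd\H{o}s--Chv\'atal simplex
conjecture.
\newblock arXiv:1707.02643.

\bibitem{Ling}
Z. Ling,
\newblock On Samuels' conjecture.
\newblock arXiv:2608.18392.

\bibitem{MS}
A. Milojevi\'c, B. Sudakov,
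\newblock Perfect matchings in hypergraphs and Feige's inequality.
\newblock arXiv:2610.10380.

\bibitem{NW}
Z. Nie, J. Wei,
\newblock On Feige's conjecture.
\newblock arXiv:2607.24528.

\bibitem{WF}
Y. Wu, L. Feng,
\newblock Random partition for Tokushige's $r$-wise intersecting conjecture.
\newblock arXiv:2606.31075.

\end{thebibliography}
\end{document}
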